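\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ns}{\mathcal{N}_s}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Err}{\mathcal{O}}
\numberwithin{equation}{section}

\title{The Lane--Emden conjecture with nonlocal Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fractional Lane--Emden system in a half-space under nonlocal Neumann conditions. We prove that it has no nontrivial nonnegative solution below the Sobolev hyperbola, in every dimension and for every $s\in(0,1)$. No global bound, decay or finite total energy is assumed. Solutions do exist on an arc of the hyperbola. As an application, we obtain uniform a priori bounds in bounded domains and show that only constant solutions exist for large diffusion. The main tool is a local Pohozaev inequality which requires no decay along the boundary.
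\end{abstract}
\maketitle

\section{Introduction}

For $s\in(0,1)$ and $p,q>0$, we study the system
\begin{equation}\label{P}
\begin{cases}
\Ds u=v^p,\quad \Ds v=u^q&\text{in }\R^n_+,\\
u\ge0,\quad v\ge0&\text{in }\R^n_+,\\
\Ns u=\Ns v=0&\text{in }\R^n_-,
\end{cases}
\end{equation}
where $\R^n_\pm=\{x=(x',x_n):\pm x_n>0\}$. With $K(x,y)=c_{n,s}|x-y|^{-n-2s}$, the two operators are
\[
\Ds u(x)=\mathrm{PV}\int_{\R^n}(u(x)-u(y))K(x,y)\,dy,\qquad
\Ns u(x)=\int_{\R^n_+}(u(x)-u(y))K(x,y)\,dy.
\]
The exterior condition is due to Dipierro, Ros-Oton and Valdinoci \cite{DRV}. On an open set $\Omega$, it is the natural condition for the form
\[
\E_\Omega(u,\varphi)=\frac12\iint_{T(\Omega)}(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy,\qquad T(\Omega)=\R^{2n}\setminus(\Omega^c)^2.
\]
We write $\E=\E_{\R^n_+}$.

Cinti, Talluri and Weth \cite{CTW} treated the single equation, that is, $p=q$ and $u=v$. They found a solution for $p=\frac{n+2s}{n-2s}$; see also \cite{DDPV,MN}. For subcritical $p$, $n=1$ and $s<\frac12$, they proved that bounded solutions of finite energy vanish. They left higher dimensions open, because their Pohozaev identity would require decay in the variables $x'$. In this paper we remove this obstacle, and we do so for the full system.

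Let $\omega(x)=(1+|x|)^{-n-2s}$. We denote by $\X$ the set of $u\in L^\infty_{\rm loc}(\R^n)\cap L^1(\omega\,dx)$ such that $(u(x)-u(y))^2K(x,y)$ is integrable on bounded subsets of $T(\R^n_+)$.

\begin{definition}\label{def}
A pair $u,v\in\X$, nonnegative in $\R^n_+$, is a weak solution of \eqref{P} if
\[
\E(u,\varphi)=\int_{\R^n_+}v^p\varphi,\qquad \E(v,\varphi)=\int_{\R^n_+}u^q\varphi\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\]
\end{definition}

Testing in $\R^n_-$ shows that the exterior values of $u$ and $v$ are weighted averages of their interior values. In particular they are nonnegative. Weak solutions in $\R^n$ are defined in the same way, with $\R^n$ in place of $\R^n_+$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge1$, $s\in(0,1)$ and $p,q>0$ satisfy
\begin{equation}\label{sub}
\frac1{p+1}+\frac1{q+1}>\frac{n-2s}{n}.
\end{equation}
Then the only weak solution of \eqref{P} is $u\equiv v\equiv0$.
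\end{theorem}

One of the two exponents may be arbitrarily large. The case $p=q$, $u=v$ answers the question left open in \cite{CTW}. The next result shows that the hyperbola in \eqref{sub} cannot be reached in general.

\begin{theorem}\label{exist}
Let $n>2s$, $\frac1{p+1}+\frac1{q+1}=\frac{n-2s}{n}$ and $p,q>\frac n{n-2s}$. Then \eqref{P} has a positive bounded weak solution of finite energy.
\end{theorem}

We do not decide existence on the rest of the hyperbola, or above it.

The main use of Liouville theorems is to prove a priori estimates by blow-up \cite{GS}. For a bounded domain $\Omega$ and $d>0$, consider
\begin{equation}\label{LNT}
d\Ds u+u=v^p,\quad d\Ds v+v=u^q\quad\text{in }\Omega,\qquad \Ns u=\Ns v=0\quad\text{in }\R^n\setminus\overline\Omega,
\end{equation}
where $\Ns$ is now an integral over $\Omega$. Both solutions and test functions are taken bounded and of finite energy $\E_\Omega$.

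\begin{theorem}\label{apriori}
Let $n\ge2$, let $\Omega$ be a bounded $C^1$ domain, and assume $pq>1$ and \eqref{sub}. There are $C,d^*>0$, depending only on $\Omega,s,p,q$, such that every nonnegative weak solution of \eqref{LNT} satisfies $u,v\le C$, for every $d>0$. If $d>d^*$, the only such solutions are $(0,0)$ and $(1,1)$.
\end{theorem}

For the classical single equation, this is a theorem of Lin, Ni and Takagi \cite{LNT}. For the fractional single equation, see \cite{CC}, where further restrictions are imposed on the nonlinearity.

For the Laplacian in $\R^n$, nonexistence below the hyperbola is known as the Lane--Emden conjecture. After partial results, among them \cite{Mit,SZ,PQS,Sou}, it was proved in \cite{OAI}. Mei and Wei \cite{MW} adapted that proof to $\Ds$ in $\R^n$, $n\ge2$. The classical Neumann problem in a half-space reduces to the whole space by reflection, but \eqref{P} does not. Moving planes were applied to nonlocal Neumann systems in \cite{LT}, for solutions with prescribed decay.

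We derive Theorem \ref{main} from the inequality below. Here $G$ is the Green function of the Neumann problem, which we construct in Section \ref{sec2}.

\begin{theorem}\label{poh}
Let $n\ge2$, $pq>1$, $j\le n-1$ and $\eta(x)=e^{-|x|}$. For $\delta\in(0,1)$, every bounded positive weak solution of \eqref{P} satisfies
\begin{align*}
\int_{\R^n_+}\eta\Big(\frac{u^{q+1}}{q+1}+\frac{v^{p+1}}{p+1}\Big)
&\le-\iint_{(\R^n_+)^2}\eta(x)(x_j-y_j)\,\partial_{x_j}G(x,y)\,u^q(x)v^p(y)\,dx\,dy\\
&\quad+C\delta\int_{\R^n_+}\eta\,(u^{q+1}+v^{p+1})+C_\delta,
\end{align*}
where $C$ depends only on $n,s,p,q$, and $C_\delta$ also on $\delta$.
\end{theorem}

The idea of slicing superlevel sets into intervals, and of comparing the intervals in pairs, comes from \cite{OAI}; we follow its presentation in \cite{MW}. In those works only short intervals are used. Long ones are discarded by averaging over an open set of directions, which relies on the translation invariance of the Riesz kernel. Here only horizontal directions are available, and a superlevel set might contain a whole horizontal hyperplane. We therefore prove a pair inequality with a variable weight that holds for intervals of any length, including half-lines and lines (Lemma \ref{pair}). It can be applied in one fixed direction. The normal direction is handled by a separate identity.

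Section \ref{sec2} deals with the Green function, and Section \ref{sec3} contains the proof of Theorem \ref{exist}. In Section \ref{sec4} we obtain decay estimates, and in Section \ref{sec5} we prove Theorems \ref{poh} and \ref{main}; these two sections do not use Section \ref{sec3}. Theorem \ref{apriori} is proved in Section \ref{sec6}.

\section{The Green function}\label{sec2}

From now on $n>2s$, unless we say otherwise. We denote by $\Gamma(x)=\kappa_{n,s}|x|^{2s-n}$ the fundamental solution of $\Ds$. Positive constants $c,C$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

Let $H$ be the space of functions $w$ on $\R^n$ with $w\in L^{2n/(n-2s)}(\R^n_+)$ and $\E(w,w)<\infty$. By \cite[Section 4]{MN}, it is a Hilbert space with scalar product $\E$. Moreover, each $w\in H$ splits as $\hat w+\psi$. Here $\hat w\in\mathcal D^s(\R^n)$ is the even reflection of $w|_{\R^n_+}$, while $\psi$ vanishes in $\R^n_+$ and $\E(\psi,\psi)=c\int\psi^2|x_n|^{-2s}$. The norms of both pieces are controlled by that of $w$. Treating the pieces separately, we see that $C_c^\infty(\R^n)$ is dense in $H$ and that $H\subset L^1(\omega\,dx)$ continuously.

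The same splitting works, for all $n$ and $s$, for a compactly supported $\varphi\in\X$. It shows that $\varphi$ is a limit, in energy and in $L^2$, of smooth functions supported in a fixed ball. Hence $\varphi$ is an admissible test function in Definition \ref{def}.

We also use the integration by parts formula of \cite{DRV},
\begin{equation}\label{ibp}
\E(w,\varphi)=\int_{\R^n_+}w\,\Ds\varphi+\int_{\R^n_-}w\,\Ns\varphi .
\end{equation}
It holds if $w\in\X$ and $\varphi\in C_c^\infty$, or if $w\in C_c^\infty$ and $\varphi\in C^2_b$. Indeed, it is Fubini's theorem once the region $|x-y|<\varepsilon$ is removed. One can let $\varepsilon\to0$, because the truncations of $\Ns\varphi$ are $O(1+|x_n|^{-s})$.

Fix a smooth, concave, nondecreasing function $\Phi$ on $[0,\infty)$ such that $U=\Phi(\Gamma)$ equals $\Gamma$ outside $B_{1/2}$ and is constant in $B_{1/4}$. Then $U\le\Gamma$, $U\asymp(1+|x|)^{2s-n}$ and $U\in H$. Set
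\[
\gamma=\Ds U,\qquad \nu=\gamma\ \text{ in }\R^n_+,\qquad \nu=\Ns U\ \text{ in }\R^n_- .
\]
For $r>0$, let $U_r=r^{2s-n}U(\cdot/r)$, $\gamma_r=r^{-n}\gamma(\cdot/r)$ and $\nu_r=r^{-n}\nu(\cdot/r)$.

\begin{lemma}\label{barrier}
We have $\gamma\asymp\nu\asymp\omega$ and $|D^k\gamma|\le C_k\omega$ for all $k$. Moreover, $\E(U,w)=\int_{\R^n}\nu w$ for all $w\in H$.
\end{lemma}

\begin{proof}
For $x\in\R^n_-$, the substitution $y\mapsto|x|^2y/|y|^2$ preserves $\R^n_+$ and changes the sign of the integral defining $\Ns\Gamma(x)$. Hence $\Ns\Gamma=0$ in $\R^n_-$. By concavity,
\[
\mathcal B(x,y):=U(x)-U(y)-\Phi'(\Gamma(x))\,(\Gamma(x)-\Gamma(y))\ge0,
\]
where the last term is zero for $x\in B_{1/4}$. Since $\Ds\Gamma=0$ away from the origin, we obtain
\[
\gamma(x)=\int_{\R^n}\mathcal BK\,dy,\qquad \nu(x)=\nu_0(x):=\int_{\R^n_+}\mathcal BK\,dy\quad\text{for }x\in\R^n_-.
\]
Thus $\nu_0\le\nu\le\gamma$ almost everywhere. For $|x|\ge1$ we have $\mathcal B(x,y)=(\Gamma-U)(y)$, which is integrable, radial and supported in $\overline{B}_{1/2}$. This gives all the estimates for $|x|\ge1$. On $\overline B_1$, the function $\gamma$ is smooth, and $\nu_0$ is lower semicontinuous and positive. The last assertion follows from \eqref{ibp} by density.
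\end{proof}

For $|F|\le C\omega$, let $\GG F\in H$ be the solution of $\E(\GG F,\varphi)=\int_{\R^n}F\varphi$ for all $\varphi\in H$. Testing with the negative part shows that $\GG$ preserves positivity. Since $\GG\nu=U$, it follows that
\begin{equation}\label{comp}
|F|\le\omega\ \Longrightarrow\ |\GG F|\le CU,\qquad\qquad F\ge\omega\ \Longrightarrow\ \GG F\ge cU .
\end{equation}

We also need a mean value formula of the type used in \cite[Section 2]{Sil}. Suppose that $w\in L^1(\omega\,dx)$ and $\Ds w=F\in L^\infty_{\rm loc}$ in $\R^n_+$, in the sense of distributions. Then $w$ is continuous in $\R^n_+$, and
\begin{equation}\label{mean}
w(x)=(\gamma_r*w)(x)+((\Gamma-U_r)*F)(x)\qquad\text{if }x_n>r/2 .
\end{equation}
To see this, test the equation with $(\Gamma-U_r)*\phi$, where $\phi\in C_c^\infty(\{x_n>r/2\})$, and use $\Ds(\Gamma-U_r)=\delta_0-\gamma_r$.

Green function estimates for related jump processes can be found in \cite{KSV}. We give a direct argument, since we need gradient bounds and monotonicity as well.

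\begin{proposition}\label{green}
There is a kernel $G(x,y)=\Gamma(x-y)+Q(x,y)$ on $\R^n_+\times\R^n_+$ such that $\GG g=Gg:=\int G(\cdot,y)g(y)\,dy$ in $\R^n_+$, for every bounded $g$ vanishing outside a bounded subset of $\R^n_+$. It has the following properties.
\begin{enumerate}
\item[(i)] $G(x,y)\asymp\Gamma(x-y)$.
\item[(ii)] $Q$ is smooth, and $|Q|+x_n|\nabla_xQ|\le C(x_n+|x-y|)^{2s-n}$.
\item[(iii)] $G$ is symmetric and homogeneous of degree $2s-n$. It depends on $x',y'$ only through $|x'-y'|$, and is nonincreasing in this variable.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x_n>r/2$, let $W_x=\GG(\gamma_r(x-\cdot))$. Then $(\gamma_r*\GG g)(x)=\E(W_x,\GG g)=\int gW_x$. By \eqref{mean}, the kernel
\[
G(x,y)=(\Gamma-U_r)(x-y)+W_x(y)
\]
represents $\GG$. In particular it does not depend on $r$. By Lemma \ref{barrier} and \eqref{comp}, the map $x\mapsto W_x/U\in L^\infty$ is smooth. Formula \eqref{mean}, applied to $W_x$, then shows that $W_x(y)$ is jointly smooth. Hence so is $Q(x,y)=W_x(y)-U_r(x-y)$.

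The operator $\GG$ is symmetric, and it is compatible with dilations and horizontal isometries. This gives (iii), except for the monotonicity. It also reduces (i) and (ii) to the case $x=e_n$. There we take $r=1$, and \eqref{comp} gives $W_x\asymp U$ and $|\nabla_xW_x|\le CU$. Both estimates follow.

Finally, let $\Sigma$ be a half-space bounded by a vertical hyperplane, and let $\sigma$ be the reflection in this hyperplane. If $w\circ\sigma=-w$, then
\[
\E(w,w)=\iint_{T(\R^n_+)\cap\Sigma^2}(w(x)-w(y))^2\big(K(x,y)-K(x,\sigma y)\big)+2\big(w(x)^2+w(y)^2\big)K(x,\sigma y).
\]
Since $K(x,y)\ge K(x,\sigma y)$ on $\Sigma^2$, the energy does not increase when $w$ is replaced by the odd function equal to $|w|$ in $\Sigma$. Let $g\ge0$ be supported in $\Sigma\cap\R^n_+$. The odd function $w=\GG(g-g\circ\sigma)$ is the unique minimizer of $\frac12\E(w,w)-\int(g-g\circ\sigma)w$. It is therefore nonnegative in $\Sigma$. Thus $G(x,y)\ge G(x,\sigma y)$ for $x,y\in\Sigma$, which is the required monotonicity.
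\end{proof}

In the sequel, $D$ stands for $\R^n_+$ or $\R^n$. In the second case we set $G=\Gamma$ and $Q=0$. We write
\[
f=u^q,\qquad g=v^p,\qquad a=\frac1{q+1},\qquad b=\frac1{p+1},
\]
and we consider the integral system
\begin{equation}\label{I}
u=Gg,\qquad v=Gf\qquad\text{in }D .
\end{equation}

\section{Existence in the critical regime}\label{sec3}

In this section $a+b=\frac{n-2s}n$ and, without loss of generality, $\frac n{n-2s}<p\le q$. Thus $a\le b$. Let $r=1+1/q$. By the Hardy--Littlewood--Sobolev inequality, $G$ maps $L^r(D)$ to $L^{p+1}(D)$. Denote its norm by $\Lambda$ if $D=\R^n_+$, and by $\Lambda_0$ if $D=\R^n$. Since $pq\ne1$, a suitable multiple of any nonnegative maximizer yields a solution of \eqref{I} in $L^{q+1}\times L^{p+1}$.

The first lemma is the regularity lifting argument of \cite{CL}.

\begin{lemma}\label{lift}
If $(u,v)\in L^{q+1}(D)\times L^{p+1}(D)$ is a nonnegative solution of \eqref{I}, then $f,g\in L^1\cap L^\infty$.
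\end{lemma}

\begin{proof}
For $|\varepsilon|<a$, let $Y_\varepsilon=L^{1/(a+\varepsilon)}\times L^{1/(b+\varepsilon)}$. Set $A=\{|x|>L\}\cup\{u+v>L\}$ and
\[
\mathcal T(\phi,\psi)=\big(G(1_Av^{p-1}\psi),\,G(1_Au^{q-1}\phi)\big).
\]
By the H\"older and Hardy--Littlewood--Sobolev inequalities, $\mathcal T$ is a contraction of both $Y_0$ and $Y_\varepsilon$ when $L$ is large. The components of $(u,v)-\mathcal T(u,v)$ are $O((1+|x|)^{2s-n})$, so this pair lies in both spaces. Summing the Neumann series, we get $(u,v)\in Y_\varepsilon$.

Letting $\varepsilon\to-a$, we find $f\in L^t$ for all finite $t\ge r$. Hence $v$ is bounded, and then so is $u$. Since $b<1/p<a+b$, a suitable $\varepsilon>0$ gives $g\in L^1$. Then $u\in L^t$ for all $t>\frac n{n-2s}$, so $f\in L^1$.
\end{proof}

The strict inequality below comes from the energy saved in $\R^n_-\times\R^n_-$, as it does for the single equation in \cite{CTW,DDPV}.

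\begin{lemma}\label{strict}
We have $\Lambda>\Lambda_0$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R^n_+)$ and $w=\Gamma*\phi$. Then $\int\phi\,\GG\phi\ge2\int\phi w-\E(w,w)$, which means
\[
\iint Q(x,y)\phi(x)\phi(y)\ge\frac12\iint_{(\R^n_-)^2}(w(x)-w(y))^2K(x,y).
\]
Letting $\phi\to\delta_{e_n}$ and using Fatou's lemma, we get $Q(e_n,e_n)>0$.

By \cite{Lieb}, $\Lambda_0$ has a radial nonincreasing maximizer. Let $u_0,v_0,f_0,g_0$ be the corresponding solution of \eqref{I} in $\R^n$. By Lemma \ref{lift}, $\int_{B_\varrho}(u_0+v_0)\le C\varrho^{2s}$. Monotonicity then gives $u_0+v_0\le C|x|^{2s-n}$, and so
\begin{equation}\label{loss}
\int_{|x|>L/2}(f_0u_0+g_0v_0)=o(L^{2s-n})\qquad\text{as }L\to\infty.
\end{equation}
Let $f_L,g_L$ be the restrictions to $\R^n_+$ of $f_0(\cdot-Le_n)$ and $g_0(\cdot-Le_n)$. Put $m=\|f_0\|_r\|g_0\|_{1+1/p}$. By \eqref{loss}, $\iint\Gamma f_Lg_L=\Lambda_0m+o(L^{2s-n})$. Moreover,
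\[
\iint Qf_Lg_L=L^{2s-n}\iint_{x_n,y_n>-L}Q\Big(e_n+\frac xL,e_n+\frac yL\Big)f_0(x)g_0(y)\,dx\,dy.
\]
The last kernel is bounded where $|x|<L/2$ or $|y|<L/2$. The remaining region contributes $o(L^{2s-n})$, by \eqref{loss} and $|Q|\le C\Gamma$. Dominated convergence yields
\[
\Lambda m\ge\iint Gf_Lg_L=\Lambda_0m+L^{2s-n}\big(Q(e_n,e_n)\|f_0\|_1\|g_0\|_1+o(1)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
For $f\ge0$, let $N(f)$ be the supremum of $\varrho^{-na}\int_{B_\varrho(\xi)}f$ over $\varrho>0$ and $\xi\in\partial\R^n_+$. Let $\mathcal Mf$ be the maximal function, and let $\theta=2sr/n$. Arguing as in \cite{Hed}, we obtain from Proposition \ref{green}(ii)
\[
|Qf(x)|\le C\sum_{\varrho=2^jx_n,\ j\ge0}\min\{\varrho^{2s}\mathcal Mf(x),\ \varrho^{-nb}N(f)\}\le C\,\mathcal Mf(x)^{1-\theta}N(f)^\theta .
\]
Since $(1-\theta)(p+1)=r$, this gives $\|Qf\|_{p+1}\le C\|f\|_r^{1-\theta}N(f)^\theta$.

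Let $f_k\ge0$ be a maximizing sequence for $\Lambda$, with $\|f_k\|_r=1$. Then $\|Qf_k\|_{p+1}\ge\Lambda-\Lambda_0-o(1)$, so $N(f_k)\ge c$ by Lemma \ref{strict}. After dilations and horizontal translations, we may assume that $f_k\rightharpoonup f\neq0$.

The part of $G$ where $|x-y|<\varepsilon$ has norm $O(\varepsilon^{2s})$ on $L^r$. The remaining part is bounded in $L^{q+1}(dy)$. Hence $Gf_k\to Gf$ in $L^1_{\rm loc}$ and, along a subsequence, almost everywhere. The functions $g_k=(Gf_k)^p$ form a bounded maximizing sequence for $G:L^{1+1/p}\to L^{q+1}$, and they converge almost everywhere to $g=(Gf)^p\neq0$. As before, $Gg_k\to Gg$ almost everywhere along a subsequence. Since $q+1>1+1/p$, the Brezis--Lieb lemma shows that $g$ is a maximizer; see \cite[Lemma 2.7]{Lieb}.

We thus have a positive solution of \eqref{I}. By Lemma \ref{lift}, it is bounded and $f,g\in L^{2n/(n+2s)}$. Approximating $f,g$ by truncations, we see that $u,v$ extend to elements of $H$ which solve \eqref{P}.
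\end{proof}

\section{Representation and decay of solutions}\label{sec4}

For $pq>1$, we set
\[
\alpha=\frac{2s(p+1)}{pq-1},\qquad\beta=\frac{2s(q+1)}{pq-1}.
\]
System \eqref{I} is invariant under $(u,v)\mapsto(R^\alpha u(R\,\cdot),R^\beta v(R\,\cdot))$. Condition \eqref{sub} is equivalent to $\alpha(q+1)>n$. The following mass estimates are standard for the Riesz kernel; we argue as in \cite[Section 2]{MW}.

\begin{lemma}\label{mass}
Let $u,v\ge0$ be bounded on bounded subsets of $D$ and not both zero almost everywhere. Assume that $u\ge Gg$ and $v\ge Gf$. Then $u,v>0$ and $pq>1$. Moreover, for all $x\in D$ and $r>0$,
\begin{gather}
\int_{B_r(x)\cap D}f\le Cr^{n-2s-\beta},\qquad\int_{B_r(x)\cap D}g\le Cr^{n-2s-\alpha},\label{m1}\\
\int_{D\setminus B_r(x)}G(x,y)f(y)\,dy\le Cr^{-\beta},\qquad\int_{D\setminus B_r(x)}G(x,y)g(y)\,dy\le Cr^{-\alpha},\label{m2}
\end{gather}
where $C$ depends only on $n,s,p,q$.
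\end{lemma}

\begin{proof}
Positivity is clear. Let $A_f=r^{2s-n}\int_{B_r(x)\cap D}f$, and define $A_g$ likewise. Since $G\ge c\Gamma$, we have $u\ge cA_g$ and $v\ge cA_f$ on $B_r(x)\cap D$. Hence $A_f\ge cr^{2s}A_g^q$ and $A_g\ge cr^{2s}A_f^p$, so that
\[
A_f^{1-pq}\ge cr^{2s(q+1)}.
\]
As $A_f\le Cv(x)$, letting $r\to\infty$ excludes $pq\le1$. The same inequality and its counterpart for $A_g$ now give \eqref{m1}. Summing over dyadic annuli gives \eqref{m2}.
\end{proof}

By a \emph{potential solution} in $D$ we mean a positive solution of \eqref{I} which is bounded on bounded sets. Potential solutions are of class $C^1$ in $D$. Indeed, if $\psi\in C_c^\infty(D)$ equals $1$ near a point, then $u-\Gamma*(\psi g)$ is $C^1$ near that point, by Proposition \ref{green}(ii) and \eqref{m2}. The same holds for $v$. Since $u,v>0$, the usual H\"older bootstrap for Riesz potentials applies.

\begin{proposition}\label{repr}
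Every nontrivial weak solution in $D$ is a potential solution.
\end{proposition}

\begin{proof}
Let $D=\R^n_+$ and $w_R=\GG(g1_{B_R\cap D})$. By \eqref{comp}, the function $\varphi=(w_R-u-\varepsilon)_+$ belongs to $\X$ and has compact support. Since $\E(\varphi,\varphi)\le\E(w_R-u,\varphi)\le0$, it vanishes. Hence $w_R$ increases to a function $w\le u$ on $\R^n$. We have $w=Gg$ in $D$ and, by Lemma \ref{barrier},
\[
\int_{\R^n}\nu w=\int_DgU .
\]
In the same way $v\ge Gf$, so Lemma \ref{mass} applies.

Now we test the equation for $u$ with $U-U_R\in C_c^\infty(\R^n)$. By \eqref{ibp}, $\int u(\nu-\nu_R)=\int_Dg(U-U_R)\le\int_DgU$. Therefore
\[
0\le\int_{\R^n}\nu(u-w)\le\int_{\R^n}u\,\nu_R .
\]
For $x\in B_{R/4}(Re_n)$ we have $\nu_R\le C\gamma_R(x-\cdot)$. By \eqref{mean} and \eqref{m1},
\[
\int_{\R^n}u\,\nu_R\le C\inf_{B_{R/4}(Re_n)}u\le CR^{-\alpha}\to0 .
\]
Thus $u=Gg$, and likewise $v=Gf$.

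If $D=\R^n$, then \eqref{mean} holds for all $x$ and $r$. Letting $r\to\infty$ gives $u\ge\Gamma*g$ and $v\ge\Gamma*f$. Then $(\gamma_r*u)(x)\le C\inf_{B_r(x)}u\to0$, and similarly for $v$. So equality holds.
\end{proof}

The next lemma uses the doubling argument of \cite{PQS}.

\begin{lemma}\label{doubling}
Assume that $pq>1$ and that there is no bounded potential solution in $\R^n$.
\begin{enumerate}
\item[(i)] Every potential solution in $\R^n_+$ satisfies $u\le Cx_n^{-\alpha}$ and $v\le Cx_n^{-\beta}$, where $C=C(n,s,p,q)$.
\item[(ii)] If there is a potential solution in $\R^n_+$, then there is a bounded one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=u^{1/\alpha}+v^{1/\beta}$, $x\in\R^n_+$ and $k\ge1$. There is a point $y\in\R^n_+$ with
\[
|y-x|\le\frac{2k}{M(x)},\qquad M(y)\ge M(x),\qquad M\le2M(y)\ \text{ in }B_{k/M(y)}(y)\cap\R^n_+ .
\]
To find it, start from $x$, and move to a point violating the last inequality for as long as one exists. The process stops, because $M$ is bounded on bounded sets. After a dilation and a horizontal translation, we may assume that $y=he_n$ and $M(y)=1$, where $h$ is the original value of $y_nM(y)$.

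Consider a sequence $(u_k,v_k)$ normalized in this way at points $h_ke_n$, with $k\to\infty$. We may assume that $h_k$ converges in $[0,\infty]$. If $h_k\to\infty$, we move $h_ke_n$ to the origin; then the translated kernels $Q$ tend to zero, by Proposition \ref{green}(ii).

In the integrals \eqref{I}, the region $|x-y|<\varepsilon$ contributes $O(\varepsilon^{2s})$ on bounded sets. The region $|x-y|>L$ contributes $O(L^{-\alpha}+L^{-\beta})$, by \eqref{m2}. In between, the kernels have locally bounded gradients. Hence a subsequence converges locally uniformly to a bounded solution of \eqref{I}. Its domain is $\R^n$ if $h_k\to\infty$, and $\R^n_+$ otherwise.

The normalization and the same two bounds show that the integral of $f_k+g_k$ over a fixed ball is bounded away from zero. By dominated convergence, the limit is nontrivial, and hence positive. In view of our assumption, the case $h_k\to\infty$ cannot occur.

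This proves (ii). If (i) failed, we could choose solutions and starting points with $x_nM(x)>4k$. Then $h_k\ge2k$, a contradiction.
\end{proof}

\section{Pohozaev inequality and Liouville theorem}\label{sec5}

We begin with a lemma in one variable. Let $k\in C_c^1(\R)$ be even and nonincreasing on $[0,\infty)$. Let $\rho\ge0$ be continuous and exponentially decaying, and let $\Xi$ be a primitive of $\rho$. Let $I,J$ be open intervals. If $I\ne\R$ and $\tau\in I$, we denote by $\tau^*$ the finite endpoint of $I$ nearest to $\tau$, taking the left one in case of a tie. We define $\sigma^*$ for $\sigma\in J\neq\R$ in the same way. On $I\times J$ we set
\[
k_1=\begin{cases}k(\tau^*-\sigma)&\text{if }I\ne\R,\\(1-a)k(\tau-\sigma)&\text{if }I=J=\R,\\0&\text{otherwise,}\end{cases}
\qquad
k_2=\begin{cases}k(\tau-\sigma^*)&\text{if }J\ne\R,\\a\,k(\tau-\sigma)&\text{if }I=J=\R,\\0&\text{otherwise.}\end{cases}
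\]
For constant $\rho$ and bounded intervals, the next inequality is the one used in \cite{OAI,MW}.

\begin{lemma}\label{pair}
With $k$ and $k'$ evaluated at $\tau-\sigma$, we have
\[
\iint_{I\times J}(\rho(\tau)+\rho(\sigma))\,k\le\iint_{I\times J}\rho(\tau)k_1+\rho(\sigma)k_2+(\Xi(\tau)-\Xi(\sigma))(-k').
\]
All the terms are nonnegative.
\end{lemma}

\begin{proof}
Assume first that $I,J\ne\R$. Let $m_I,m_J\in[-\infty,\infty]$ be their midpoints. Integrating by parts,
\begin{align*}
\int_I\rho(\tau)(k-k_1)\,d\tau&=\int_I(\Xi(\tau)-\Xi(m_I))(-k')\,d\tau,\\
\int_J\rho(\sigma)(k-k_2)\,d\sigma&=-\int_J(\Xi(\sigma)-\Xi(m_J))(-k')\,d\sigma .
\end{align*}
Both right-hand integrands are integrable on $I\times J$. Adding the identities, we obtain equality if $m_I=m_J$. Otherwise, say $m_I>m_J$, the right-hand side in the lemma exceeds the left-hand side by
\[
(\Xi(m_I)-\Xi(m_J))\int_0^\infty(-k'(h))\big(|I\cap(J+h)|-|I\cap(J-h)|\big)\,dh .
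\]
The function $h\mapsto|I\cap(J+h)|$ is finite. If both intervals are bounded, it is symmetric and nonincreasing about $m_I-m_J>0$. If one of them is unbounded, it is nondecreasing. In either case the expression above is nonnegative.

Now let $I=\R$. Integrating by parts in $\tau$ gives $\iint\rho(\tau)k=\iint(\Xi(\tau)-\Xi(\sigma))(-k')$. Also $\iint\rho(\sigma)k=\|k\|_1\int_J\rho$. If $J\ne\R$, this equals $\iint\rho(\sigma)k_2$. If $J=\R$, it equals $\iint\rho(\tau)k_1+\rho(\sigma)k_2$. So equality holds. The remaining case is symmetric.
\end{proof}

Let $(u,v)$ be a bounded potential solution in $D$. Recall that $\eta(x)=e^{-|x|}$, and set
\[
E_f=\int_D\eta fu,\qquad E_g=\int_D\eta gv,\qquad E=E_f+E_g<\infty,\qquad d\pi=G(x,y)f(x)g(y)\,dx\,dy.
\]
The marginals of $\pi$ are $fu\,dx$ and $gv\,dy$. For $\delta\in(0,1)$, the symbol $\Err$ denotes any quantity bounded in absolute value by $C\delta E+C_\delta$. Here $C$ depends only on $n,s,p,q$, and $C_\delta$ also on $\delta$; neither depends on the solution. By \eqref{m1}, $\int\eta(f+g)\le C$. Together with \eqref{m2}, this gives
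\begin{equation}\label{far}
\iint_{|x-y|\ge\delta/2}(\eta(x)+\eta(y))\,d\pi\le C_\delta,\qquad E_f-E_g=\iint(\eta(x)-\eta(y))\,d\pi=\Err .
\end{equation}

We call $j$ \emph{horizontal} if $D+\R e_j=D$. Define
\[
G_j=\begin{cases}-(x_j-y_j)\,\partial_{x_j}G&\text{if $j$ is horizontal},\\-(x_n\partial_{x_n}+y_n\partial_{y_n})G&\text{if $j=n$ and $D=\R^n_+$},\end{cases}
\qquad P_j=\iint\eta(x)G_j\,f(x)g(y)\,dx\,dy.
\]
By homogeneity,
\begin{equation}\label{euler}
\sum_{j=1}^nG_j=(n-2s)G,\qquad\text{so that}\qquad\sum_{j=1}^nP_j=(n-2s)E_f .
\end{equation}
These integrals converge, because $|G_j|\le CG$. For the normal index, this bound follows from Proposition \ref{green}(i) and (ii). For horizontal indices it then follows from \eqref{euler}, since $G_j\ge0$ by Proposition \ref{green}(iii).

\begin{proposition}\label{horiz}
If $j$ is horizontal, then $aE_f+bE_g\le P_j+\Err$.
\end{proposition}

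\begin{proof}
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Set $G^\delta=G\,\chi(|x-y|/\delta)$. Write $x=(\tau,z)$ and $y=(\sigma,z')$, where $\tau=x_j$ and $\sigma=y_j$. For $z\ne z'$, the function $k(\tau-\sigma)=G^\delta(x,y)$ satisfies the assumptions of Lemma \ref{pair}. It vanishes unless $|z-z'|\le\delta$ and $|\tau-\sigma|\le\delta$. (If $n=1$, then $D=\R$. In this case we run the argument with $U_\varepsilon\le\Gamma$ in place of $\Gamma$ in the definition of $G^\delta$, and let $\varepsilon\to0$ at the end.)

For $t,t'>0$, let $I$ be a component of $\{f(\cdot,z)>t\}$ and let $J$ be a component of $\{g(\cdot,z')>t'\}$. We apply Lemma \ref{pair} with $\rho=\eta(\cdot,z)$. If $k\not\equiv0$, then
\[
e^{-\delta}\eta(y)\le\rho(\sigma)\le e^\delta\eta(y),\qquad(\Xi(\tau)-\Xi(\sigma))(-k')\le e^\delta\eta(x)(\tau-\sigma)(-k').
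\]
We sum over the components and integrate in $t,t',z,z'$. The distances from a point to the endpoints of its component are lower semicontinuous functions of the point and of the level. So all the terms are measurable, and Tonelli's theorem gives
\begin{equation}\label{sum}
\iint(\eta(x)+e^{-\delta}\eta(y))\,G^\delta fg\le B_1+e^\delta B_2-e^\delta\iint\eta(x)(x_j-y_j)\,\partial_{x_j}G^\delta\,fg .
\end{equation}
Here
\[
B_1=\int_D\eta(x)\int_0^{f(x)}V(x,t)\,dt\,dx,\qquad V(x,t)=\int_D\int_0^{g(y)}k_1\,dt'\,dy,
\]
and $B_2$ is the analogous expression with $\eta(y)$ and $k_2$.

Let $f_0(x)$ and $g_0(x)$ be the infima of $f$ and $g$ on the line $x+\R e_j$. If $f_0(x)<t<f(x)$, then $I\ne\R$. The endpoint $x^*=(\tau^*,z)$ satisfies $f(x^*)=t$, and therefore
\[
V(x,t)=\int G^\delta(x^*,y)g(y)\,dy\le u(x^*)=t^{1/q}.
\]
If $t<f_0(x)$, then $I=\R$ and $V(x,t)=(1-a)\int G^\delta(x,y)g_0(y)\,dy$. The last integral is constant along the line, and it is at most $u$ at each point of the line. Hence $V(x,t)\le(1-a)f_0(x)^{1/q}$. Since $1-a=\frac q{q+1}$, we obtain
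\[
\int_0^{f(x)}V(x,t)\,dt\le(1-a)f_0^{1+1/q}+\int_{f_0}^{f}t^{1/q}\,dt=(1-a)fu .
\]
Thus $B_1\le(1-a)E_f$. The same argument gives $B_2\le(1-b)E_g$. Indeed, the factor for whole lines is now $a$, and $a\le1-b$ because $pq>1$.

By \eqref{far}, the left-hand side of \eqref{sum} is $E_f+E_g+\Err$. The function $-(x_j-y_j)\partial_{x_j}G^\delta-G_j$ is bounded in absolute value by $CG$, and it vanishes for $|x-y|<\delta/2$. So the last term in \eqref{sum}, with its sign, is $P_j+\Err$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poh}]
Combine Propositions \ref{repr} and \ref{horiz}.
\end{proof}

\begin{lemma}\label{close}
Assume \eqref{sub}. Then the inequality
\begin{equation}\label{all}
aE_f+bE_g\le P_j+\Err\qquad\text{for all }j=1,\dots,n
\end{equation}
cannot hold for a bounded potential solution together with all its rescalings.
\end{lemma}

\begin{proof}
Sum \eqref{all} over $j$, and use \eqref{euler} and \eqref{far}. We get
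\[
\tfrac12\big(n(a+b)-(n-2s)\big)E\le C\delta E+C_\delta .
\]
The coefficient on the left is positive. Choosing $\delta$ small, we obtain $E\le C$. For the solution rescaled by $R$, this implies $R^{\alpha(q+1)-n}\int_{B_R\cap D}u^{q+1}\le C$. Since $\alpha(q+1)>n$, letting $R\to\infty$ gives $u\equiv0$, a contradiction.
\end{proof}

In $\R^n$ every index is horizontal. We thus recover, for bounded solutions, the theorem of \cite{MW}, now including $n=1$.

\begin{corollary}\label{whole}
Under \eqref{sub}, there is no bounded potential solution in $\R^n$. Consequently, both conclusions of Lemma \ref{doubling} hold when $pq>1$.
\end{corollary}

It remains to treat the normal direction.

\begin{proposition}\label{normal}
Assume \eqref{sub} and $D=\R^n_+$. Then $aE_f+bE_g=P_n+\Err$.
\end{proposition}

\begin{proof}
For a vector field $X$, write $\partial_X=X(x)\cdot\nabla_x+X(y)\cdot\nabla_y$. Since $G=\Gamma+Q$, Proposition \ref{green} gives
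\begin{equation}\label{dx}
|\partial_XG|\le C\Big(\frac{|X(x)-X(y)|}{|x-y|}+\frac{|X(x)|}{x_n}+\frac{|X(y)|}{y_n}\Big)G .
\end{equation}
We claim that, for $X\in C_c^\infty(\R^n_+;\R^n)$,
\begin{equation}\label{virial}
\int_{\R^n_+}(afu+bgv)\operatorname{div}X=-\iint\partial_XG\,f(x)g(y)\,dx\,dy;
\end{equation}
compare \cite[Section 3]{MW}. Let $u_\varepsilon=(G-G^\varepsilon)g$ and $v_\varepsilon=(G-G^\varepsilon)f$. Then
\[
\int fX\cdot\nabla u_\varepsilon+\int gX\cdot\nabla v_\varepsilon=\iint\partial_X(G-G^\varepsilon)\,fg .
\]
Since $f\in C^1$ and $u_\varepsilon\to u$ locally uniformly, an integration by parts shows that the first integral tends to $\int fX\cdot\nabla u=-a\int fu\operatorname{div}X$. The second is treated in the same way. On the right, $\partial_X\chi(|x-y|/\varepsilon)$ is bounded uniformly in $\varepsilon$ and vanishes for $|x-y|>\varepsilon$. So \eqref{dx} allows us to pass to the limit, which proves \eqref{virial}.

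We now take $X=x_n\eta(x)\chi(x_n/2\delta)\,e_n$. This field is the limit of the compactly supported fields $X_k=(1-\chi(kx_n))\chi(|x|/k)X$. They satisfy $|X_k|\le\min\{x_n,2\}\,\eta$ and $|\nabla X_k|\le C\eta$, with $C$ independent of $k$ and $\delta$. Hence \eqref{dx} gives
\[
|\partial_{X_k}G|\le C(\eta(x)+\eta(y))G .
\]
By dominated convergence, \eqref{virial} holds for $X$, and $X$ obeys the same bounds.

By Corollary \ref{whole} and Lemma \ref{doubling}(i),
\begin{equation}\label{inner}
\int_{x_n\ge\delta}\eta\,(fu+gv)\le C_\delta .
\end{equation}
For $x_n<\delta$ we have $|\operatorname{div}X-\eta|\le\delta\eta$. So the left-hand side of \eqref{virial} is $aE_f+bE_g+\Err$.

Let $S=\{(x,y):x_n,y_n<\delta,\ |x-y|<\delta\}$. By \eqref{far} and \eqref{inner}, the complement of $S$ contributes at most $C_\delta$ to the right-hand side of \eqref{virial}, and also to $P_n$. On $S$ we have
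\[
|{-\partial_XG}-\eta(x)G_n|=|\eta(x)-\eta(y)|\,|y_n\partial_{y_n}G|\le C\eta(x)|x-y|\Big(1+\frac{y_n}{|x-y|}\Big)G\le C\delta\,\eta(x)G .
\]
Thus the right-hand side of \eqref{virial} is $P_n+\Err$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n>2s$, and suppose that there is a nontrivial weak solution. By Proposition \ref{repr} and Lemma \ref{mass}, it is a potential solution and $pq>1$. By Corollary \ref{whole} and Lemma \ref{doubling}(ii), there is a bounded potential solution in $\R^n_+$. Propositions \ref{horiz} and \ref{normal} give \eqref{all} for this solution and all its rescalings. This contradicts Lemma \ref{close}.

Now let $n\le2s$, that is, $n=1$ and $s\ge\frac12$. For $\zeta\in C_c^\infty(\R)$, we test the equation for $u$ with $\zeta^2/(1+u)$. The elementary inequality $(A-B)(\frac{\xi^2}A-\frac{\xi'^2}B)\le(\xi-\xi')^2$, valid for $A,B>0$, gives
\[
\int_0^\infty\frac{v^p\zeta^2}{1+u}\le\E(\zeta,\zeta)\le\E_{\R}(\zeta,\zeta).
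\]
There are cutoff functions equal to $1$ on any given interval for which the right-hand side is arbitrarily small. One takes dilations of a fixed cutoff if $s>\frac12$, and logarithmic cutoffs if $s=\frac12$. Hence $v\equiv0$, and likewise $u\equiv0$.
\end{proof}

\section{A priori estimates in bounded domains}\label{sec6}

We use the boundary estimate of \cite[Theorem 4.1]{AFR}. For a bounded Lipschitz domain $\Omega$, there are $R_0,\vartheta,C>0$ with the following property. If $w$ is a bounded weak solution of $\Ds w=F$ in $\Omega$ with $\Ns w=0$ outside, then
\begin{equation}\label{holder}
|w(x)-w(y)|\le C\Big(\frac{|x-y|}R\Big)^\vartheta\big(\|w\|_\infty+R^{2s}\|F\|_\infty\big)
\end{equation}
for all $x,y\in\overline\Omega$ and $2|x-y|<R\le R_0$.

\begin{proof}[Proof of Theorem \ref{apriori}]
Suppose that there are solutions $(u_k,v_k)$, with diffusions $d_k$, such that $M_k=\max_{\overline\Omega}(u_k^{1/\alpha}+v_k^{1/\beta})\to\infty$. Let $x_k$ be a maximum point, and set
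\[
\lambda_k=d_k^{1/2s}/M_k,\qquad \hat u_k=M_k^{-\alpha}u_k,\qquad \hat v_k=M_k^{-\beta}v_k .
\]
Then $0\le\hat u_k,\hat v_k\le1$ in $\R^n$, and
\[
\lambda_k^{2s}\Ds\hat u_k=\hat v_k^p-M_k^{-2s}\hat u_k,\qquad\lambda_k^{2s}\Ds\hat v_k=\hat u_k^q-M_k^{-2s}\hat v_k\qquad\text{in }\Omega.
\]
Testing with the constant $1$ gives $\int_\Omega(\hat u_k^q+\hat v_k^p)\to0$. If $\lambda_k\ge c$ along a subsequence, then $\hat u_k,\hat v_k$ are equicontinuous on $\overline\Omega$ by \eqref{holder}. They would tend to zero uniformly, against the normalization. Hence $\lambda_k\to0$.

Let $\tilde u_k=\hat u_k(x_k+\lambda_k\cdot)$ and $\tilde v_k=\hat v_k(x_k+\lambda_k\cdot)$. Along a subsequence, the domains $\Omega_k=(\Omega-x_k)/\lambda_k$ converge locally to a set $D$, which is $\R^n$ or a half-space. By \eqref{holder}, the rescaled functions are uniformly H\"older continuous on bounded subsets of $\overline\Omega_k$. So a further subsequence converges to continuous functions $u,v$ on $\overline D$, with $u(0)^{1/\alpha}+v(0)^{1/\beta}=1$. Outside $\overline D$ the functions converge pointwise, because their values there are weighted averages over $\Omega_k$.

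For $\zeta\in C_c^\infty(\R^n)$, we test the first equation with $\zeta^2\tilde u_k$ and obtain
\[
\E_{\Omega_k}(\zeta\tilde u_k,\zeta\tilde u_k)\le\int_{\R^n}\zeta^2+\E_{\R^n}(\zeta,\zeta).
\]
Hence the functions $1_{T(\Omega_k)}(\tilde u_k(x)-\tilde u_k(y))K^{1/2}$ are bounded in $L^2_{\rm loc}(\R^{2n})$. Since they converge almost everywhere, they converge weakly. The same holds for $\tilde v_k$. We can therefore pass to the limit in the weak formulation, using dominated convergence for distant pairs. The limit $(u,v)$ is a nontrivial bounded weak solution in $D$. If $D$ is a half-space, this contradicts Theorem \ref{main}. If $D=\R^n$, it contradicts Proposition \ref{repr} and Corollary \ref{whole}. The uniform bound is proved.

Now let $(u,v)$ be a nontrivial solution with $d\ge1$. Testing with $(u-\|v\|_\infty^p)_+$ gives $\|u\|_\infty\le\|v\|_\infty^p$. Likewise $\|v\|_\infty\le\|u\|_\infty^q$. Since $pq>1$, both norms are at least $1$.

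Let $\bar w$ denote the mean of $w$ over $\Omega$. As $K$ is bounded below on $\Omega\times\Omega$, there is $\mu>0$ with $\E_\Omega(w,w)\ge\mu\|w-\bar w\|_{L^2(\Omega)}^2$. Testing with $u-\bar u$ and $v-\bar v$, we get
\begin{equation}\label{poinc}
d\mu\|u-\bar u\|_{L^2(\Omega)}\le\|v^p-\bar v^p\|_{L^2(\Omega)},\qquad d\mu\|v-\bar v\|_{L^2(\Omega)}\le\|u^q-\bar u^q\|_{L^2(\Omega)}.
\end{equation}
The right-hand sides are uniformly bounded, and the solutions are equicontinuous by \eqref{holder}. So their oscillations tend to zero uniformly as $d\to\infty$. For large $d$ it follows that $\frac12\le u,v\le C$. On this range both powers are Lipschitz, with some constant $L$. If also $d\mu>L$, then \eqref{poinc} forces $u$ and $v$ to be constant. The only positive constant solution is $(1,1)$.
\end{proof}

\end{document}
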